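\documentclass[11pt,a4paper]{amsart}
\usepackage[textwidth=158mm,textheight=243mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf1}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\title[Lorentzian entropy and a tangent inequality]
{Complete Lorentzian entropy contraction from one tangent inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short, elementary proof of Ercan's complete entropy contraction
theorem: keeping $\ell$ of the $r$ particles of a Lorentzian law, uniformly
at random, leaves at most the fraction $\ell/r$ of the entropy of any
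positive semidefinite matrix function. We reveal the particles one at a time
and compare consecutive entropy increments through a tangent plane of
relative entropy. The error term is a covariance, and log-concavity fixes
its sign. No trace inequality is quoted.

The same argument shows that a smooth convex function gives an entropy with
this contraction property exactly when its Bregman divergence is jointly
convex.
\end{abstract}
\maketitle

\section{Introduction}

When the particles of a Lorentzian law are revealed in random order, each
contributes at least as much expected matrix entropy as the one before.
The first $\ell$ of $r$ particles therefore carry at most the fraction
$\ell/r$ of the total. This theorem is due to Ercan \cite{Ercan}, who
derives from it matrix concentration and functional inequalities for all
matroids. We prove it in full generality using calculus and the spectral
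theorem.

Section~\ref{sec:proof} contains the whole proof. It quotes one result,
the log-concavity of Lorentzian polynomials, and
Appendix~\ref{app:covariance} shows how to do without that citation too.
Section~\ref{sec:general} reads off two extensions and can be skipped.

\subsection{The contraction theorem}
Consider a nonzero polynomial $f(z)=\sum_{|\alpha|=r}c_\alpha z^\alpha$
in $n$ variables, with $r\ge1$ and $c_\alpha\ge0$. We call $f$
\emph{Lorentzian} if $r=1$, or if both of the following hold.
\begin{enumerate}
\item[(L1)] Whenever $\alpha,\alpha'$ lie in the support and
$\alpha_i>\alpha'_i$, there is an index $j$ with $\alpha_j<\alpha'_j$ for
which $\alpha-e_i+e_j$ and $\alpha'+e_i-e_j$ lie in the support.
\item[(L2)] No partial derivative of order $r-2$ has a Hessian with two
positive eigenvalues, counted with multiplicity.
\end{enumerate}
By Br\"and\'en--Huh \cite[Theorems 2.25 and 2.30]{BH}, $f$ is Lorentzian
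if and only if $f$ and all its nonzero partial derivatives, of every order,
are log-concave on the open positive orthant.

Given a field $\lambda\in(0,\infty)^n$, draw $\alpha$ from
$\mu(\alpha)=c_\alpha\lambda^\alpha/f(\lambda)$ and regard it as $r$
particles, with the label $i$ used $\alpha_i$ times. Keep $\ell$ of them
uniformly at random. Let $\beta$ be the resulting vector of label counts,
or \emph{occupation}, and let $\mu_\ell$ be its law. For a function $F$
with positive semidefinite $d\times d$ values, set
$F_\ell(\beta)=\E[F(\alpha)\mid\beta]$. Entropy is defined by
\begin{equation}\label{eq:entropy}
 \mathcal H_\mu(F)=\E_\mu\Phi(F)-\Phi(\E_\mu F),
 \qquad \Phi(A)=\Tr(A\log A),\qquad 0\log0=0.
\end{equation}

\begin{theorem}[Complete contraction; {\cite[Theorem 1.1]{Ercan}}]
\label{thm:main}
For every Lorentzian $f$, every positive field, every $d\ge1$, and every
positive semidefinite $F$,
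\begin{equation}\label{eq:main}
 \mathcal H_{\mu_\ell}(F_\ell)\le\frac\ell r\,\mathcal H_\mu(F)
 \qquad(0\le\ell\le r).
\end{equation}
No smaller factor is valid for all Lorentzian laws of degree $r$.
\end{theorem}

If $\Tr\E_\mu F=1$, then $\mathcal H_\mu(F)$ is the relative entropy of the
state $\sum_\alpha\mu(\alpha)|\alpha\rangle\langle\alpha|\otimes F(\alpha)$
from $\mu\otimes\E_\mu F$, and likewise at level $\ell$. Thus
\eqref{eq:main} includes the classical--quantum formulation
\cite[Theorem 2.1]{Ercan}.

Ercan's proof, the only earlier one we know, treats degree two by Klein's
inequality and Lieb's three-matrix inequality \cite{Lieb}, the latter being
quoted. It passes to higher degree by showing that the retained laws and
their marked links are Lorentzian, and it identifies the conditional means
in those links by a binomial identity.

Here each entropy increment is an expected relative entropy $D$. We bound
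one increment from below by the tangent plane of $D$ at the preceding one.
Of the two linear terms, one is a martingale difference and the other is a
covariance of known sign. This works directly at every level, so the base
case, the retained polynomials and the link identities all disappear.
So do the matrix exponential and the formula for the derivative of the
logarithm. The only matrix inequality needed is joint convexity of $D$,
which we prove by completing a square.

Cryan--Guo--Mousa \cite{CGM} proved the scalar theorem for laws on subsets,
and the plan of comparing adjacent levels through two particles comes from
their work and from \cite{Ercan}. Lee--Seo \cite{LS} treat the scalar case
$\ell=1$ with repeated labels. Exchangeable lists of particles appear there
and, for a moment computation, in \cite[Section 8]{Ercan}.
Joint convexity is Lindblad's theorem \cite{Lindblad}. Our proof of it is a
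version of Ruskai's \cite{Ruskai}, in a variational form that goes back to
Pusz--Woronowicz \cite{PW}. Supporting planes give subadditivity of entropy
for independent variables in Boucheron--Bousquet--Lugosi--Massart
\cite{BBLM} and, for matrices, in Chen--Tropp \cite{CT}. What we add is the
observation that the tangent plane of $D$ sees the dependence between
particles only through one covariance.

\subsection{General entropies}
Let $U$ be an open convex subset of a finite-dimensional real vector space,
and let $\Phi\colon U\to\mathbb R$ be any convex $C^2$ function. The first
formula in \eqref{eq:entropy} then defines an entropy for $U$-valued $F$.
The \emph{Bregman divergence} of $\Phi$ is
\begin{equation}\label{eq:bregman}
 D(A\Vert B)=\Phi(A)-\Phi(B)-\Phi'(B)[A-B].
\end{equation}

\begin{theorem}[The exact class of contracting entropies]
\label{thm:general}
Inequality \eqref{eq:main} holds for all Lorentzian laws and all
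$U$-valued $F$ if and only if $D$ is jointly convex on $U\times U$.
\end{theorem}

In particular, Theorem~\ref{thm:main} implies joint convexity of relative
entropy, so every proof of it needs an input of at least that strength.
Theorem~\ref{thm:general} applies to all the matrix entropies of Chen--Tropp
\cite{CT}, whose divergences are jointly convex by Pitrik--Virosztek
\cite{PV}. These include $\Tr A^p$ for $1<p\le2$, the case obtained in
\cite[Theorem 8.1]{Ercan}. For independent variables, the equivalence of
subadditivity with joint convexity is known; see Cheng--Hsieh \cite{CH}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Complete contraction by entropy increments}\label{sec:proof}

\subsection{Relative entropy and its tangent planes}
On positive definite matrices, $\Phi(A)=\Tr(A\log A)$ is smooth, with
$\Phi'(B)[Z]=\Tr[(\log B+I)Z]$. Its divergence \eqref{eq:bregman} is the
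relative entropy
\[
 D(A\Vert B)=\Tr[A\log A-A\log B-A+B].
\]

\begin{lemma}[Joint convexity]\label{lem:convex}
The function $D$ is nonnegative and jointly convex on pairs of positive
definite matrices.
\end{lemma}
\begin{proof}
Take orthonormal eigenbases with $Au_i=a_iu_i$ and $Bv_j=b_jv_j$, and write
$Z_{ij}=u_i^*Zv_j$ for any matrix $Z$. Then
$(A-B)_{ij}=(a_i-b_j)u_i^*v_j$. Taylor's formula for $x\log x$, with
integral remainder, gives
\[
 D(A\Vert B)
 =\sum_{i,j}|u_i^*v_j|^2\Bigl(a_i\log\frac{a_i}{b_j}-a_i+b_j\Bigr)
 =\int_0^1(1-t)\sum_{i,j}\frac{|(A-B)_{ij}|^2}{ta_i+(1-t)b_j}\,dt\ge0.
\]
Apply $|x|^2/c=\max_{z\in\mathbb C}(2\operatorname{Re}\bar zx-c|z|^2)$
to each entry. The sum under the integral becomes
\[
 \max_{Z\in\mathbb C^{d\times d}}
 \operatorname{Re}\Tr\bigl[\,2Z^*(A-B)-tZ^*AZ-(1-t)ZBZ^*\bigr].
\]
This is a maximum of linear functions of $(A,B)$, so it is convex.
\end{proof}

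Since $D\ge0$, the function $\Phi$ is convex, and its Hessian $\Phi''(M)$
is a positive semidefinite bilinear form. By \eqref{eq:bregman}, the two
partial derivatives of $D$ at $(A,M)$ are $\Phi'(A)-\Phi'(M)$ and
$-\Phi''(M)[A-M,\,\cdot\,]$. A convex function lies above its tangent
planes. Hence, for all positive definite $A,B,C,M$,
\begin{equation}\label{eq:tangent}
 D(C\Vert B)\ge D(A\Vert M)+\bigl(\Phi'(A)-\Phi'(M)\bigr)[C-A]
                -\Phi''(M)[A-M,B-M].
\end{equation}

\subsection{Ordered particles and negative covariance}
List the labels of the $r$ particles in uniformly random order as
$X_1,\ldots,X_r$. This sequence is exchangeable.

\begin{lemma}[Negative covariance]\label{lem:covariance}
Let $1\le k<r$, and let $\E'$ denote expectation given a value of
$(X_1,\ldots,X_{k-1})$ of positive probability. If a real function $h$ of
the label has $\E'h(X_k)=0$, then $\E'[h(X_k)h(X_{k+1})]\le0$.
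\end{lemma}
\begin{proof}
Replace $f(z)$ by $f(\lambda_1z_1,\ldots,\lambda_nz_n)/f(\lambda)$, whose
nonzero derivatives are still log-concave. Then
\begin{equation}\label{eq:ordered}
 \Pr(X_1=i_1,\ldots,X_j=i_j)
 =\frac{(r-j)!}{r!}\,\partial_{i_1}\cdots\partial_{i_j}f(\one)
 \qquad(0\le j\le r).
\end{equation}
For $j=r$ both sides equal $\mu(\alpha)\prod_i\alpha_i!/r!$, where $\alpha$
counts the labels. Summing over the last label with Euler's identity gives
the other cases.

Let $i_1,\ldots,i_{k-1}$ be the given labels. The polynomial
$g=\partial_{i_1}\cdots\partial_{i_{k-1}}f$ is nonzero and has degree
$m=r-k+1\ge2$. Its log-concavity and \eqref{eq:ordered} give
\[
 0\ge\frac{d^2}{dt^2}\log g(\one+th)\Big|_{t=0}
 =m(m-1)\,\E'[h(X_k)h(X_{k+1})]-m^2\bigl(\E'h(X_k)\bigr)^2.\qedhere
\]
\end{proof}

\subsection{Comparison of consecutive increments}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
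Adding $\varepsilon I$ to $F$ adds $\varepsilon I$ to each $F_\ell$, and
$\Phi$ is continuous on positive semidefinite matrices. We may therefore
assume that $F$ is positive definite.

\emph{The increments.}
Consider the martingale $Y_k=\E[F(\alpha)\mid X_1,\ldots,X_k]$.
The first $k$ particles form a uniform sample, and their order says nothing
more about $\alpha$. Thus $Y_k=F_k(e_{X_1}+\cdots+e_{X_k})$, and
$H_k:=\mathcal H_{\mu_k}(F_k)=\E\Phi(Y_k)-\Phi(Y_0)$.
As $\Phi'(Y_{k-1})[Y_k-Y_{k-1}]$ has mean zero,
\[
 \Delta_k:=H_k-H_{k-1}=\E D(Y_k\Vert Y_{k-1}).
\]

\emph{The tangent step.}
Fix $1\le k<r$. In \eqref{eq:tangent} take
\[
 M=Y_{k-1},\qquad A=Y_k,\qquad C=Y_{k+1},\qquad
 B=F_k(e_{X_1}+\cdots+e_{X_{k-1}}+e_{X_{k+1}}).
\]
Swapping $X_k$ and $X_{k+1}$ fixes $C$ and interchanges $A$ and $B$, so
$\E D(C\Vert B)=\E D(C\Vert A)=\Delta_{k+1}$. The term containing $C-A$ has
mean zero given $X_1,\ldots,X_k$. Taking expectations leaves
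\begin{equation}\label{eq:increment}
 \Delta_{k+1}\ge\Delta_k-\E\,\Phi''(M)[A-M,B-M].
\end{equation}
Given $X_1,\ldots,X_{k-1}$, the matrix $M$ is fixed, while $A-M=G(X_k)$ and
$B-M=G(X_{k+1})$ for one centered matrix function $G$. Diagonalize the
positive semidefinite form as $\Phi''(M)[S,T]=\sum_sL_s(S)L_s(T)$, with real
linear functionals $L_s$. Lemma~\ref{lem:covariance}, applied to each
$h=L_s\circ G$, shows that the expectation in \eqref{eq:increment} is
nonpositive.

Hence $\Delta_1\le\cdots\le\Delta_r$. Since $H_0=0$, the ratio $H_k/k$ is
the average of the first $k$ increments and is nondecreasing in $k$.
This proves \eqref{eq:main}.

\emph{Optimality.}
Take $f=z_1\cdots z_{r-1}(z_r+z_{r+1})$ and $\lambda=\one$. Every nonzero
derivative is a product of nonnegative linear forms, so $f$ is Lorentzian.
Let $F=2I$ if the label $r$ occurs and $F=0$ otherwise; then $H_r=d\log2$.
The particle labelled $r$ or $r+1$ is kept with probability $\ell/r$, and in
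that case $F_\ell=F$. Otherwise $F_\ell=I$. Thus $H_\ell=(\ell/r)\,d\log2$.
\end{proof}

\begin{remark}[Relation to the earlier proofs]
For $d=1$, \eqref{eq:tangent} reduces to the bound $a\log(a/b)\ge a-b$ used
in \cite{CGM}. For matrices, expanding it gives the bound that \cite{Ercan}
obtains from Klein's and Lieb's inequalities together, and the choice
$C=\exp(\log A-\log M+\log B)$ returns the three-matrix inequality. So
Lemma~\ref{lem:convex} supplies all the matrix analysis that the earlier
proof quotes. That Lieb's concavity theorem for the trace exponential
follows from joint convexity was shown by Tropp \cite{Tropp}.
\end{remark}

\section{General entropies and strict contraction}\label{sec:general}

The increment comparison used no property of $\Phi$ beyond smoothness and
Lemma~\ref{lem:convex}. A product of two linear forms shows that joint
convexity is also necessary.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
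If $D$ is jointly convex, then \eqref{eq:tangent} holds on $U$, and the two
steps leading to $\Delta_1\le\cdots\le\Delta_r$ apply unchanged.

Conversely, take finitely many pairs $(A_i,B_i)\in U\times U$ with positive
weights $p_i$ summing to one, and write $\overline A,\overline B$ for the
weighted means. For $0<\varepsilon<1$, use the Lorentzian polynomial
$(\sum_ip_iz_i)(\varepsilon u+(1-\varepsilon)v)$ at the field $\one$.
Let $F$ equal $A_i$ on the monomial $z_iu$ and $B_i$ on $z_iv$.
One retained particle comes from either factor with probability $1/2$, so
$2H_1\le H_2$ rearranges to
\[
 J_\varepsilon(\overline A,\overline B)\le\sum_ip_iJ_\varepsilon(A_i,B_i),
\]
where
$J_\varepsilon(A,B)=\varepsilon\Phi(A)+(1-\varepsilon)\Phi(B)
-\Phi(\varepsilon A+(1-\varepsilon)B)$.
Finally, $J_\varepsilon(A,B)/\varepsilon\to D(A\Vert B)$ as
$\varepsilon\downarrow0$.
\end{proof}

The tangent inequality also yields the improved factor of
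\cite[Theorem 3.4]{Ercan}, now for every entropy in
Theorem~\ref{thm:general}.

\begin{corollary}[Strict contraction from a pair gap]
Let $D$ be jointly convex, and let $\mu$ be Lorentzian of degree $r\ge2$.
Suppose $\kappa\ge0$ and $\E[h(X_1)h(X_2)]\le-\kappa\,\E h(X_1)^2$ for all
centered real $h$. Then
\[
 \mathcal H_{\mu_\ell}(F_\ell)
 \le\frac{\ell+(\ell-1)\kappa}{r+(r-1)\kappa}\,\mathcal H_\mu(F)
 \qquad(1\le\ell\le r).
\]
\end{corollary}
\begin{proof}
Setting $C=B=A$ in \eqref{eq:tangent} gives
$\Phi''(M)[A-M,A-M]\ge D(A\Vert M)$. Apply the hypothesis to each
$L_s\circ G$ in \eqref{eq:increment}, with $k=1$, to get
$\Delta_2\ge(1+\kappa)\Delta_1$. The sequence
\[
 \Delta_1,\quad\frac{\Delta_2}{1+\kappa},\quad\ldots,\quad
 \frac{\Delta_r}{1+\kappa}
\]
is therefore nondecreasing. The average of its first $k$ terms, with weights
$1,1+\kappa,\ldots,1+\kappa$, is $H_k/(k+(k-1)\kappa)$, which is thus
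nondecreasing as well.
\end{proof}

\appendix
\section{Negative covariance from the definition}\label{app:covariance}

Log-concavity entered the proof of \eqref{eq:main} only through
Lemma~\ref{lem:covariance}. That lemma also follows directly from (L1) and
(L2). The argument is Oppenheim's trickle-down method \cite{Oppenheim},
which Anari--Liu--Oveis Gharan--Vinzant \cite{ALOV} applied to matroids.

\begin{proof}[Second proof of Lemma~\ref{lem:covariance}]
Conditions (L1) and (L2) survive absorbing the field into $f$. They also pass
to each nonzero $\partial_if$. This is immediate for (L2). For (L1), an
exchange keeps every coordinate between its two old values, so it preserves
the constraint $\alpha_i\ge1$. By \eqref{eq:ordered}, conditioning on one
label being $i$ leaves the ordered list of $\partial_if$. It is therefore
enough to treat $k=1$, and we induct on $r$.

Put $Ph(i)=\E[h(X_2)\mid X_1=i]$. This Markov operator is self-adjoint in
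$L^2$ of the law of $X_1$, and $\langle h,Ph\rangle=\E[h(X_1)h(X_2)]$.
We must exclude a centered eigenfunction $h\ne0$ with eigenvalue
$\theta\in(0,1]$. If $r=2$, the form $\langle\cdot,P\,\cdot\rangle$ is given
by $\frac12\nabla^2f$. It would be positive definite on the span of $\one$
and $h$, contrary to (L2).

If $r\ge3$, condition on $X_3$ and apply the induction hypothesis to
$h-Ph(X_3)$:
\[
 \E[h(X_1)h(X_2)\mid X_3]\le\bigl(Ph(X_3)\bigr)^2.
\]
Averaging gives $\theta\le\theta^2$, so $\theta=1$. Then
$\E(h(X_1)-h(X_2))^2=0$, and $h$ is constant on the labels of each supported
occupation. If two supported occupations have no common label, (L1) provides
a third that shares a label with each. Hence $h$ is constant, which is
impossible for a nonzero centered function.
\end{proof}

\end{document}
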